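\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ba}{\mathbf{a}}

\begin{document}

\title[A short proof of Garvan's spt-congruences]{A short proof of Garvan's
congruences for the spt-function modulo powers of $5$, $7$ and $13$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garvan's congruences for the smallest parts function modulo powers of $5$, $7$
and $13$ are proved at full strength by one argument for all three primes. A
single identity reduces them to congruences for an Eisenstein series divided by
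the eta-function. These follow from a constant term formula for Atkin's operator
and the congruence $E_{\ell-1}\equiv1\pmod\ell$. No explicit modular equation,
matrix recurrence or machine computation is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $p(n)$ count the partitions of $n$, and let $\spt(n)$ count all occurrences
of the smallest part in these partitions. The second function is due to Andrews
\cite{An}, who found that
\begin{equation}\label{eq:andrews}
\spt(5n+4),\quad \spt(7n+5),\quad \spt(13n+6)
\end{equation}
are divisible by $5$, $7$ and $13$ respectively. Bringmann \cite{Br} connected
$\spt(n)$ with a harmonic Maass form of weight $\frac32$, and Ono \cite{On11} used
this form to obtain congruences modulo each prime greater than $3$. Its
holomorphic part is
\[
\alpha(z):=\sum_{n\ge0}\ba(n)q^{n-\frac1{24}},\qquad
\ba(n):=12\spt(n)+(24n-1)p(n),
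\]
where $q=e^{2\pi iz}$, $\spt(0)=0$ and $p(0)=1$.

Garvan \cite{Ga} extended Andrews' congruences to prime powers. Throughout,
$\ell$ is one of $5$, $7$, $13$, and $\delta_{\ell,k}$ is the least positive
solution of $24\delta\equiv1\pmod{\ell^k}$.

\begin{theorem}[Garvan]\label{thm:main}
For $k\ge3$ and $n\ge0$,
\begin{align}
\spt(5^kn+\delta_{5,k})+5\spt(5^{k-2}n+\delta_{5,k-2})
 &\equiv0\pmod{5^{2k-3}},\label{eq:main5}\\
\spt(7^kn+\delta_{7,k})+7\spt(7^{k-2}n+\delta_{7,k-2})
 &\equiv0\pmod{7^{\lfloor(3k-2)/2\rfloor}},\label{eq:main7}\\
\spt(13^kn+\delta_{13,k})-13\spt(13^{k-2}n+\delta_{13,k-2})
 &\equiv0\pmod{13^{k-1}}.\label{eq:main13}
\end{align}
The same congruences hold with $\ba$ in place of $\spt$, and for $\ba$ the modulus
in \eqref{eq:main5} may be raised to $5^{\lfloor(5k-7)/2\rfloor}$.
\end{theorem}

The proof in \cite{Ga} treats the primes separately. It starts from computed
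identities, derives matrix recurrences from the modular equations of orders $5$,
$7$ and $13$, and checks the initial cases of several inductions numerically. It
also quotes Watson's congruences \cite{Wa} for $p(n)$. Later work has explained
parts of the theorem. Ahlgren, Bringmann and Lovejoy \cite{ABL} found
congruences modulo powers of every prime greater than $3$, but these do not
include \eqref{eq:main5}--\eqref{eq:main13}. Belmont, Lee, Musat and Trebat-Leder
\cite{BLMT} avoided modular equations and showed that
$\ell^{\lfloor(k-1)/2\rfloor}$ divides $\spt(\ell^kn+\delta_{\ell,k})$, one power
less than Theorem~\ref{thm:main} yields. Singh \cite{Si} gives a uniform account
of \eqref{eq:andrews}. For $p(n)$, proofs without explicit modular equations have
recently been given by Li \cite{Li} for powers of $5$, and by Wang \cite{Wang} as
part of a general theory built on overconvergent forms. We know of no proof of
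Theorem~\ref{thm:main} at full strength other than Garvan's.

We give a proof in two steps. Let $\eta$ be Dedekind's function, let $E_k$ be the
Eisenstein series of weight $k$ with constant term $1$, and put
\[
\E(z):=\frac{\ell E_2(\ell z)-E_2(z)}{\ell-1}.
\]
In Section~\ref{sec:atkin} we express the image of $\alpha$ under Atkin's operator
$U$ in terms of $\E/\eta$. This replaces the three initial identities of
\cite{Ga}. In Section~\ref{sec:congs} we show that the iterates of $U$ on $\E/\eta$
and on $1/\eta$ are governed by the powers of a single series $u$, and we bound
the coefficients of $u$ using $E_{\ell-1}\equiv1\pmod\ell$. Watson's congruences
come out along the way. Apart from textbook facts about modular forms, the only
result we quote is Bringmann's transformation law, which does not involve $\ell$
and is also the starting point of \cite{Ga}.

Several ingredients are borrowed. Removing the nonholomorphic part with $U$ is
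Garvan's idea, adapted from Ono's use of Hecke operators. The alternation of two
operators on series in a Hauptmodul goes back to Watson \cite{Wa} and Atkin
\cite{At}. Loeffler \cite{Lo} used residues to study $U$ on such series. The use
of $E_{\ell-1}$ to estimate $U$ is standard for overconvergent forms
\cite{Ca,Sm,Wang}, and Lemma~\ref{lem:u} is an elementary relative of the
Coleman--Wan estimate for $E_{\ell-1}(\ell z)/E_{\ell-1}(z)$; see \cite{Wan}.
Dissections of $\alpha$ for our three primes are studied in
\cite[\S4.2]{Ag}. We have not made a full comparison with that work, and claim no
priority for the identity of Section~\ref{sec:atkin} itself.

\section{The Atkin operator}\label{sec:atkin}

In this section we evaluate $U\alpha$. Let $\chi_{12}=\left(\frac{12}{\cdot}\right)$
and set
\[
\chi:=\chi_{12}(\ell),\qquad h:=\frac{12}{\ell-1},\qquad s:=\frac{\ell^2-1}{24}.
\]
Thus $(\chi,h,s)=(-1,3,1)$, $(-1,2,2)$, $(1,1,7)$ for $\ell=5$, $7$, $13$, and
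$2hs=\ell+1$. Define
\[
Y(z):=\left(\frac{\eta(\ell z)}{\eta(z)}\right)^{2h}=q+\cdots,\qquad
Z(z):=\frac{\eta(\ell^2z)}{\eta(z)}=q^s+\cdots.
\]
We use the following classical facts (for eta-quotients see
\cite[Theorems 1.64 and 1.65]{On04}). The function $Y$ is a Hauptmodul for
$\Gamma_0(\ell)$ with its pole at the cusp $0$. The function $Z$ is modular on
$\Gamma_0(\ell^2)$, and its only pole is at the cusp $0$. The space
$M_2(\Gamma_0(\ell))$ is spanned by $\E$. With $\theta=q\,\frac{d}{dq}$ we have
\begin{equation}\label{eq:E}
\E=\frac{\theta Y}{Y}=1+2h\sum_{n\ge1}\Bigl(\sum_{d\mid n,\ \ell\nmid d}d\Bigr)q^n.
\end{equation}
From $\eta(-1/z)=\sqrt{-iz}\,\eta(z)$ we get the first of the formulas
\begin{equation}\label{eq:fricke}
Y\Bigl(\frac{-1}{\ell z}\Bigr)=\frac{\ell^{-h}}{Y(z)},\qquad
\E\Bigl(\frac{-1}{\ell z}\Bigr)=-\ell z^2\,\E(z),
\end{equation}
and the second is its logarithmic derivative.

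For a function $G$ of period $24$ let
\[
(UG)(z):=\frac1\ell\sum_{j=0}^{\ell-1}G\Bigl(\frac{z+24j}{\ell}\Bigr).
\]
This operator sends $\sum c(n)q^{n/24}$ to $\sum c(\ell n)q^{n/24}$, so $U\E=\E$
by \eqref{eq:E}. If $f$ also has period $24$, then
\begin{equation}\label{eq:UV}
U\bigl(f(\ell z)\,G(z)\bigr)=f(z)\,(UG)(z).
\end{equation}

For $z=x+iy$ put
\[
\N(z):=\frac{6\sqrt3}{\pi}\int_y^\infty\frac{\eta(-x+it)}{(y+t)^{3/2}}\,dt,
\qquad F(z):=\eta(z)\bigl(\alpha(z)+\N(z)\bigr).
\]
Bringmann's theorem \cite{Br} says that $\alpha+\N$ is a harmonic Maass form of
weight $\frac32$ on $\SL_2(\Z)$ whose multiplier is the inverse of that of $\eta$.
See \cite[Theorem 2.1]{On11} for the normalization and \cite[\S3]{AA} for the level
one formulation. We need only the consequence
\begin{equation}\label{eq:F}
F\Bigl(\frac{az+b}{cz+d}\Bigr)=(cz+d)^2F(z)\qquad\text{for }
\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\SL_2(\Z).
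\end{equation}

\begin{theorem}\label{thm:identity}
For $\ell=5$, $7$ and $13$,
\begin{equation}\label{eq:identity}
U\alpha-\chi\ell\,\alpha(\ell z)
=\ell\left(U\Bigl(\frac{\E}{\eta}\Bigr)+\chi\,\frac{\E(z)}{\eta(\ell z)}\right).
\end{equation}
\end{theorem}

\begin{proof}
Let $G:=Z\cdot(F-\ell\E)$ and
\[
D(z):=(UG)(z)-\chi\ell\,\bigl(F(\ell z)+\E(z)\bigr).
\]
We establish three assertions:
\begin{enumerate}
\item[(i)] $D/\eta(\ell z)$ is the left side of \eqref{eq:identity} minus the
right side; in particular $D$ is holomorphic on the upper half-plane.
\item[(ii)] $D$ transforms with weight $2$ under $\Gamma_0(\ell)$.
\item[(iii)] $D$ is bounded at every cusp and vanishes at $i\infty$.
\end{enumerate}
They show that $D$ is a multiple of $\E$ with constant term zero. Hence $D=0$,
which is \eqref{eq:identity}.

\medskip\noindent
Part (i). Integrating $\eta=\sum_{m\ge1}\chi_{12}(m)q^{m^2/24}$ term by term gives
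\begin{equation}\label{eq:N}
\N(z)=\sum_{m\ge1}\chi_{12}(m)\,m\,\beta(m^2y)\,q^{-m^2/24},\qquad
\beta(y):=\frac{6\sqrt3}{\pi}\int_{2y}^\infty e^{-\pi t/12}\,\frac{dt}{t^{3/2}}.
\end{equation}
The operator $U$ keeps the terms with $\ell\mid m$ and replaces $z$ by $z/\ell$ in
them. Therefore $U\N=\chi\ell\,\N(\ell z)$. By \eqref{eq:UV},
\[
UG=\eta(\ell z)\,U\bigl(\alpha+\N-\ell\E/\eta\bigr).
\]
So the terms involving $\N$ cancel in $D$, and (i) follows.

\medskip\noindent
Part (ii). By \eqref{eq:F}, $F(\ell z)$ has weight $2$ under $\Gamma_0(\ell)$ and
$G$ has weight $2$ under $\Gamma_0(\ell^2)$. Hence $G(z/\ell)$ has weight $2$ under
the subgroup of $\Gamma_0(\ell)$ defined by $\ell\mid b$. The translations by $24j$,
$0\le j<\ell$, represent the cosets of this subgroup, so $UG$ has weight $2$ under
$\Gamma_0(\ell)$.

\medskip\noindent
Part (iii). Boundedness at every cusp means that
$(cz+d)^{-2}D(\frac{az+b}{cz+d})$ is bounded as $y\to\infty$, for each matrix in
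$\SL_2(\Z)$. This property is preserved by the substitutions $z\mapsto\ell z$ and
$z\mapsto(z+24j)/\ell$, since a rational matrix of positive determinant is an
element of $\SL_2(\Z)$ times an upper triangular matrix. So it suffices to check it
for $F$ and $G$.

We have $\beta(y)=O(|q|^{1/12})$ as $y\to\infty$, so \eqref{eq:N} gives
$\N=O(|q|^{1/24})$. Since $\ba(0)=-1$,
\begin{equation}\label{eq:Fgrowth}
F(z)=-1+O(|q|^{1/12}).
\end{equation}
By \eqref{eq:F}, $F$ is bounded at every cusp. Thus $G$ is bounded at every cusp
of $\Gamma_0(\ell^2)$ except possibly $0$. There \eqref{eq:fricke}, \eqref{eq:F} and
\eqref{eq:Fgrowth} give
\[
z^{-2}G(-1/z)=\frac{\eta(z/\ell^2)}{\ell\,\eta(z)}\,\bigl(F(z)+\E(z/\ell)\bigr)
=O\bigl(|q|^{-1/24}\,(|q|^{1/12}+|q|^{1/\ell})\bigr),
\]
which is bounded because $\ell<24$. Finally, both $G(z)$ and $F(\ell z)+\E(z)$ tend
to $0$ as $y\to\infty$, so $D$ vanishes at $i\infty$.
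\end{proof}

As an illustration take $\ell=13$. The coefficient of $q^{6-1/24}$ in $\E/\eta$ is
$143$, and the coefficient of $q^{11/24}$ in \eqref{eq:identity} reads
$\ba(6)=13\,(143+2)$. Indeed $\ba(6)=12\cdot26+143\cdot11=1885$.

\section{The Congruences}\label{sec:congs}

In this section we estimate the iterates of $U$ and deduce Theorem~\ref{thm:main}.
Let $v$ be the $\ell$-adic valuation. Congruences between series are meant
coefficientwise, in the ring $\Z_{(\ell)}$ of $\ell$-integral rationals. For
$k\ge1$ define
\[
e_k:=\begin{cases}2k&\text{if }\ell=5,\\
\lfloor 3k/2\rfloor+1&\text{if }\ell=7,\\
k&\text{if }\ell=13.\end{cases}
\]

\subsection{The iterates of $U$}

\begin{theorem}\label{thm:iterates}
For $k\ge1$,
\[
U^k(\E/\eta)\equiv0\qquad\text{and}\qquad \ell^k\,U^k(1/\eta)\equiv0
\pmod{\ell^{e_k}}.
\]
When $\ell=5$, the first congruence holds modulo $5^{\lfloor(5k+1)/2\rfloor}$.
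\end{theorem}

For $\ell=5$ and $7$ the second congruence is Watson's theorem.

Since $Y\in q+q^2\Z[[q]]$, we have $\Z_{(\ell)}[[q]]=\Z_{(\ell)}[[Y]]$. We write
$[q^n]f$ and $[Y^n]f$ for the coefficients of $f$ in the two expansions, and $f'$
for $df/dY$. Let
\[
R:=\Bigl\{\sum_{n\ge0}c_nY^n\in\Q[[Y]]\ :\ v(c_n)\ge\frac n{2s}\Bigr\}.
\]
This is a ring. It is stable under $f\mapsto Yf'$, and its elements with constant
term $1$ are units. Define $u\in1+Y\Z[[Y]]$ by
\begin{equation}\label{eq:u}
Z=Y^su,\qquad\text{so that}\qquad Y(\ell z)=Z^{2h}/Y=Y^\ell u^{2h}.
\end{equation}

\begin{lemma}\label{lem:u}
The series $u$ belongs to $R$.
\end{lemma}

\begin{proof}
The eta-quotient $\phi(z):=\eta(z)^{2\ell}/\eta(\ell z)^2=1+O(q)$ has weight
$\ell-1$ on $\Gamma_0(\ell)$ and no zeros in the upper half-plane. A modular
function on $\Gamma_0(\ell)$ with no pole outside the cusp $0$ is a polynomial in
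$Y$. So there are polynomials $P$ and $Q$ with constant term $1$ such that
\begin{equation}\label{eq:PQ}
E_{\ell-1}(z)=\phi(z)\,P(Y),\qquad E_{\ell-1}(\ell z)=\phi(z)\,Q(Y).
\end{equation}
Both $E_{\ell-1}$ and $\phi$ are congruent to $1$ modulo $\ell$, hence so is $Q$.

Replace $z$ by $-1/(\ell z)$ in the second equation of \eqref{eq:PQ}. Using
\eqref{eq:fricke} together with
\[
E_{\ell-1}(-1/z)=z^{\ell-1}E_{\ell-1}(z),\qquad
\phi\Bigl(\frac{-1}{\ell z}\Bigr)=\ell^\ell(-iz)^{\ell-1}\phi(z)\,Y^{2s},
\]
we obtain
\[
P(Y)=\pm\,\ell^\ell\,Y^{2s}\,Q(\ell^{-h}/Y).
\]
Thus $P$ and $Q$ have degree $2s$. Since $Q\equiv1\pmod\ell$, it follows that
$Q(Y)\in R$. Moreover, as $2hs=\ell+1$,
\[
[Y^m]P=\pm\,\ell^{hm-1}\,[Y^{2s-m}]Q.
\]
This has valuation at least $hm$ if $m<2s$, and valuation $\ell$ if $m=2s$. In both
cases the valuation is at least $\ell m/(2s)$. Consequently
\begin{equation}\label{eq:PR}
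P(Y^\ell g)\in R\qquad\text{for every }g\in R.
\end{equation}

Now replace $z$ by $\ell z$ in the first equation of \eqref{eq:PQ} and compare with
the second. Since $\phi(z)/\phi(\ell z)=Z^2Y^{-2s}=u^2$, this gives
\begin{equation}\label{eq:fixed}
u^2\,Q(Y)=P(Y^\ell u^{2h}).
\end{equation}
Write $u=\sum u_nY^n$. Let $n\ge1$, and suppose inductively that
$\tilde u:=\sum_{i<n}u_iY^i$ lies in $R$. The coefficient of $Y^n$ in
\eqref{eq:fixed} gives
\[
2u_n=[Y^n]\bigl(P(Y^\ell\tilde u^{2h})-\tilde u^2Q(Y)\bigr).
\]
The series on the right is in $R$ by \eqref{eq:PR}. Hence $v(u_n)\ge n/(2s)$.
\end{proof}

For $g\in\Z_{(\ell)}[[Y]]$ define
\[
T_2\,g:=\frac{U(\E g)}{\E},\qquad T_0\,g:=\ell\,Ug,
\]
and put $w_2:=1$ and $w_0:=\ell+2hYu'/u$. By Lemma~\ref{lem:u}, both $w_2$ and
$w_0$ lie in $R$.

\begin{lemma}\label{lem:coeff}
For $\kappa\in\{0,2\}$ and $j\ge0$,
\begin{equation}\label{eq:coeff}
[Y^j]\,T_\kappa g=[Y^{\ell j}]\bigl(g\,w_\kappa\,u^{-2hj}\bigr).
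\end{equation}
\end{lemma}

\begin{proof}
For $n\ne0$ the series $\E Y^n=\theta(Y^n)/n$ has no constant term in $q$. Hence
$[Y^0]f=[q^0](\E f)$ for every Laurent series $f$ in $Y$. Also $U$ preserves
constant terms in $q$. By \eqref{eq:UV},
\begin{align*}
[Y^j]\,T_2g&=[q^0]\bigl(Y^{-j}\,U(\E g)\bigr)
=[q^0]\bigl(Y(\ell z)^{-j}\,\E g\bigr),\\
[Y^j]\,T_0g&=[q^0]\bigl(\ell\,\E\,Y^{-j}\,Ug\bigr)
=[q^0]\bigl(Y(\ell z)^{-j}\,\ell\,\E(\ell z)\,g\bigr).
\end{align*}
Logarithmic differentiation of $Y(\ell z)=Y^\ell u^{2h}$ gives
$\ell\,\E(\ell z)=w_0\,\E$. So in both cases we obtain
$[Y^0]\bigl(Y(\ell z)^{-j}g\,w_\kappa\bigr)$, and \eqref{eq:coeff} follows from
\eqref{eq:u}.
\end{proof}

The induction will take place in the module
\[
\Lambda:=\Bigl\{\sum_{j\ge1}b_jY^j\in\Q[[Y]]\ :\ v(b_j)\ge\frac{j-1}{s}\Bigr\}
\subset YR.
\]

\begin{lemma}\label{lem:step}
\leavevmode
\begin{enumerate}
\item[(i)] If $1\le m\le s+1$ and $g\in Y^mR$, then $T_0g$ and $T_2g$ lie in
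$\ell^{d(m)}\Lambda$, where $d(m):=\lceil(\ell-m)/(2s)\rceil$.
\item[(ii)] If $\ell=5$, and $f=1$ or $f\in\Lambda$, then $T_2(Zf)\in5^3\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{lem:u}, the series $g\,w_\kappa u^{-2hj}$ lies in $Y^mR$. So
\eqref{eq:coeff} shows that $T_\kappa g$ has no constant term, and that
\begin{equation}\label{eq:bound}
v\bigl([Y^j]\,T_\kappa g\bigr)\ge\frac{\ell j-m}{2s}\qquad(j\ge1).
\end{equation}
For $j=1$ the valuation is therefore at least $d(m)$. For $j\ge2$ we use
$m\le s+1\le\ell-3$ to get
\begin{equation}\label{eq:tail}
\frac{\ell j-m}{2s}=h+\frac{j-1}{s}+\frac{(\ell-2)(j-1)-m-1}{2s}
\ge h+\frac{j-1}{s}.
\end{equation}
Since $d(m)\le h$, this proves (i).

(ii) Here $s=1$ and $h=3$, and $Zf$ lies in $YR$. By \eqref{eq:bound} and
\eqref{eq:tail}, it remains only to show that $5^3$ divides
\[
[Y]\,T_2(Zf)=[Y^4]\bigl(f\,u^{-5}\bigr).
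\]
Write $u^{-5}=\sum c_nY^n$. Then $\sum nc_nY^n=-5u^{-6}Yu'\in5R$, so
$v(c_n)\ge1+n/2$ for $1\le n\le4$. In particular $v(c_4)\ge3$, which settles the case
$f=1$. If $f=\sum b_jY^j\in\Lambda$, the coefficient in question is
$b_4+\sum_{j=1}^3b_jc_{4-j}$. Here $v(b_4)\ge3$ and $v(b_jc_{4-j})\ge2+j/2>2$, so
every term is divisible by $5^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iterates}]
Let $T$ be $T_2$ or $T_0$. Put $f_0:=1$, and for $k\ge1$ put
\[
f_k:=\begin{cases}T(Zf_{k-1})&\text{if $k$ is odd},\\
T(f_{k-1})&\text{if $k$ is even}.\end{cases}
\]
Let $\eta_k$ denote $\eta(\ell z)$ for odd $k$ and $\eta(z)$ for even $k$. By
\eqref{eq:UV}, $U(g/\eta)=U(Zg)/\eta(\ell z)$ and $U(g/\eta(\ell z))=(Ug)/\eta$.
Hence, by induction,
\[
U^k(\E/\eta)=\E f_k/\eta_k\quad\text{if }T=T_2,\qquad
\ell^kU^k(1/\eta)=f_k/\eta_k\quad\text{if }T=T_0.
\]
So it suffices to show that $f_k\in\ell^{e_k}\Lambda$.

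We have $Z\in Y^sR$, $\Lambda\subset YR$ and $Z\Lambda\subset Y^{s+1}R$. By
Lemma~\ref{lem:step}(i), the first step produces an element of
$\ell^{d(s)}\Lambda$. Each even step then gains a factor $\ell^{d(1)}$, and each
later odd step gains a factor $\ell^{d(s+1)}$. The exponents are
\[
\bigl(d(s),\,d(1),\,d(s+1)\bigr)=(2,2,2),\quad(2,2,1),\quad(1,1,1)
\]
for $\ell=5$, $7$, $13$, and the gains from $k$ steps add up to $e_k$. If $\ell=5$
and $T=T_2$, then Lemma~\ref{lem:step}(ii) replaces the triple by $(3,2,3)$, and the
total becomes $\lfloor(5k+1)/2\rfloor$.
\end{proof}

We note that \eqref{eq:bound} holds for all $m\ge0$, by the same proof. For
$\kappa=2$ and $g=Y^i$ or $ZY^i$ it gives exactly the bounds on matrix entries
that are derived in \cite[\S3]{Ga} from the three modular equations.

\subsection{The spt-function modulo powers of $5$, $7$ and $13$}

Put
\[
S:=\sum_{n\ge1}\spt(n)q^{n-\frac1{24}},\qquad
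B:=24\,\theta\Bigl(\frac1\eta\Bigr)=-\frac{E_2}{\eta},\qquad C:=\frac{\E}{\eta},
\]
so that $\alpha=12S+B$. Since $U\theta=\ell\,\theta U$, Theorem~\ref{thm:iterates}
gives
\begin{equation}\label{eq:BC}
U^kB\equiv U^kC\equiv0\pmod{\ell^{e_k}}\qquad(k\ge1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:UV} and $U\E=\E$, the operator $U$ sends $\alpha(\ell z)$ to $\alpha$
and $\E/\eta(\ell z)$ to $C$. Applying $U^{k-1}$ to \eqref{eq:identity}, we find
for $k\ge2$ that
\begin{align}
(U^k-\chi\ell\,U^{k-2})\,\alpha&=\ell\,U^kC+\chi\ell\,U^{k-2}C,\label{eq:alphak}\\
12\,(U^k-\chi\ell\,U^{k-2})\,S&=\ell\,U^kC+\chi\ell\,U^{k-2}(C+B)-U^kB.
\label{eq:Sk}
\end{align}
Let $k\ge3$. Since $e_k>e_{k-2}$, both right sides vanish modulo
$\ell^{1+e_{k-2}}$ by \eqref{eq:BC}. The exponent $1+e_{k-2}$ equals
\[
2k-3,\qquad\lfloor(3k-2)/2\rfloor,\qquad k-1
\]
for $\ell=5$, $7$, $13$. For $\ell=5$, the last part of Theorem~\ref{thm:iterates}
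raises the exponent in \eqref{eq:alphak} to
$1+\lfloor(5k-9)/2\rfloor=\lfloor(5k-7)/2\rfloor$.

It remains to read off coefficients. The integer $\rho=(24\delta_{\ell,k}-1)/\ell^k$
satisfies $0<\rho<24$ and $\rho\equiv-\ell^k\pmod{24}$, so it depends only on the
parity of $k\ge1$. Therefore the coefficient of $q^{n+\rho/24}$ in
$(U^k-\chi\ell\,U^{k-2})S$ is
\[
\spt(\ell^kn+\delta_{\ell,k})-\chi\ell\,\spt(\ell^{k-2}n+\delta_{\ell,k-2}),
\]
and likewise for $\alpha$ and $\ba$. This proves the theorem.
\end{proof}

The other prime power congruences for $\spt(n)$ in \cite{Ga}, and with them
Andrews' congruences for \eqref{eq:andrews}, follow from the same formulas.

\begin{corollary}
For $k\ge1$ and $n\ge0$,
\[
\spt(\ell^kn+\delta_{\ell,k})\equiv0\pmod{\ell^{\lfloor(k+1)/2\rfloor}}.
\]
For $n\ge1$,
\[
\spt(\ell^2n-s)\equiv\chi\ell\,\spt(n)\pmod{\ell^2}.
\]
\end{corollary}

\begin{proof}
By \eqref{eq:identity} and \eqref{eq:BC}, $12\,US=U\alpha-UB\equiv0\pmod\ell$. This
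gives the first congruence for $k=1$ and $k=2$. For $k\ge3$ it follows by induction
from Theorem~\ref{thm:main}, because $1+e_{k-2}\ge k-1\ge\lfloor(k+1)/2\rfloor$.
The second congruence is \eqref{eq:Sk} with $k=2$, since $e_2\ge2$ and
$C+B=(\E-E_2)/\eta\equiv0\pmod\ell$.
\end{proof}

\end{document}
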